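\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\outball}{\overrightarrow{\mathcal{B}}}
\newcommand{\sd}{\hat{d}}

\begin{document}

\title[A \v{S}varc-Milnor Lemma for arbitrary monoids]{A \v{S}varc-Milnor Lemma for \\ arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a \v{S}varc-Milnor Lemma which requires no cancellativity and applies
to every finitely generated monoid. It concerns actions by maps which send
out-balls onto out-balls, and it contains the theorem of Gray and Kambites on
actions by isometric embeddings. We also give necessary and sufficient
conditions for an orbit map to be a quasi-isometry, and show that the
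Gray-Kambites theorem does not in general extend word for word to
contractions, characterising the finitely generated monoids for which it does.
\end{abstract}

\section{Introduction}\label{sec_intro}

The \v{S}varc-Milnor Lemma \cite{Milnor68,Svarc55} says that a group acting
properly and coboundedly by isometries on a geodesic metric space is finitely
generated and quasi-isometric to the space. Part of its importance is that it
leaves no finitely generated group out, since each such group acts in this way
on its Cayley graph.

Gray and Kambites have carried the lemma over to \textit{semimetric} spaces, in
which distances may be asymmetric or infinite. They treated groups in
\cite{GK_groups}. In \cite[Theorem~4.1]{GK_monoids} they proved that a monoid
acting idealistically, outward properly and coboundedly by isometric embeddings
on a geodesic semimetric space is finitely generated and quasi-isometric to it.
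Isometric embeddings are injective, and this confines their theorem to monoids
which are left cancellative modulo a finite group
(Proposition~\ref{prop_embeddings} below). They proposed extending it to more
general maps and monoids. More recently, Mangioni and Tesolin \cite{MT} proved
a version for inverse monoids acting on presheaves of metric spaces, where
partial inverses take the place of cancellation. We know of no earlier version
covering all finitely generated monoids.

The purpose of this paper is to supply one. The left translations of a monoid
need not preserve distance, but they always map out-balls \textit{onto}
out-balls of the same radius; we call such maps \textit{submetries}. Our main
result (Theorem~\ref{thm_svarc}) implies that a monoid acting faithfully, orbit
properly and coboundedly by submetries on a geodesic semimetric space is
finitely generated and quasi-isometric to it, provided the action satisfies the
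flatness condition known as \textit{condition~(P)}. This condition involves no
metric and no constants. It holds for all group actions, all free actions and
all the actions of \cite[Theorem~4.1]{GK_monoids}, and the theorem applies to
every finitely generated monoid acting on its Cayley graph. Nothing is assumed
about right ideals: that the action is idealistic is now a conclusion.

Two further questions then arise. The first is which hypotheses are actually
\textit{necessary}. We answer it by characterising the actions, and even the
quasi-actions, whose orbit maps are quasi-isometries; every space
quasi-isometric to a finitely generated monoid carries such a quasi-action
(Theorem~\ref{thm_iff}). The second is whether one could simply replace
``isometric embeddings'' by ``contractions'', or by ``submetries'', in the
theorem of Gray and Kambites. Both replacements give false statements, even for
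faithful actions of finitely presented cancellative monoids. For contractions
we give an exact criterion for the monoids for which the orbit map is
nonetheless always a quasi-isometry. It is met by monoids with finitely many
left ideals, while the only finitely generated cancellative monoids which meet
it are groups.

Several ingredients come from elsewhere. The word \textit{submetry} is borrowed
from metric geometry (see \cite{BG}), and the corresponding edge-lifting
property appears in the characterisation of monoid Cayley digraphs by Knauer
and Puig i Surroca \cite{KP}. Condition~(P) goes back to Stenstr\"om
\cite{Stenstrom} and Normak \cite{Normak}. The uniformity condition in
Theorem~\ref{thm_iff} is a directed relative of the notion of proper metric
used for inverse semigroups by Chung, Mart\'inez and Szak\'acs \cite{CMS}.

There are four further sections. Section~\ref{sec_semimetric} sets out the
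conditions on actions and compares them with those of \cite{GK_monoids}.
Section~\ref{sec_cayley} verifies them for Cayley graphs.
Section~\ref{sec_svarc} proves the main theorem and the characterisation, and
applies them to submonoids, free products and inverse monoids, recovering the
theorem of \cite{MT}. Section~\ref{sec_contractions} deals with the
word-for-word extensions.

\section{Semimetric Spaces and Monoid Actions}\label{sec_semimetric}

Our terminology for spaces mostly follows \cite{GK_groups,GK_monoids}. A
\textit{semimetric} on $X$ is a function $d : X \times X \to [0,\infty]$ which
satisfies the triangle inequality and vanishes precisely on the diagonal. We
put $\sd(x,y) = \max(d(x,y),d(y,x))$. For $0 \leq r < \infty$, the
\textit{out-ball} and \textit{strong ball} of radius $r$ about $x$ are
\[
\outball_r(x) = \{ y \mid d(x,y) \leq r \}
\quad\text{and}\quad
\mathcal{B}_r(x) = \{ y \mid \sd(x,y) \leq r \}.
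\]
The classes of the relation $\sd(x,y) < \infty$ are the \textit{strong
components}. A \textit{basepoint} is a point $x_0$ with $d(x_0,y) < \infty$ for
all $y$. A subset is \textit{$\mu$-quasi-dense} if the strong balls of radius
$\mu$ about its points cover $X$. A map $f$ is a
\textit{$(\lambda,\epsilon)$-quasi-isometric embedding} if
\[
\lambda^{-1} d(x,y) - \epsilon \leq d(f(x),f(y)) \leq \lambda d(x,y) + \epsilon
\]
for all $x,y$, and a \textit{$(\lambda,\epsilon,\mu)$-quasi-isometry} if its
image is also $\mu$-quasi-dense. A quasi-isometry induces an isomorphism of the
sets of strong components, ordered by reachability \cite{GK_groups}.

The space is \textit{geodesic} if, whenever $D = d(x,y) < \infty$, there is a
map $p : [0,D] \to X$ with $p(0) = x$, $p(D) = y$ and $d(p(a),p(b)) \leq b-a$
for $a \leq b$. We call it \textit{quasi-geodesic} if there is a constant $c$
such that, whenever $d(x,y) < \infty$, there are points
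$x = y_0, \dots, y_k = y$ with
\[
d(y_i,y_{i+1}) \leq c \quad (0 \leq i < k)
\qquad\text{and}\qquad 1 \leq k \leq c\,d(x,y) + c.
\]
Geodesic spaces are quasi-geodesic, with $c = 1$. If $S$ generates a monoid
$M$, then $d_S(m,n)$ denotes the least length of a word $w$ over $S$ with
$mw = n$, or $\infty$ if none exists. All finite generating sets give
bi-Lipschitz equivalent semimetrics, and a finitely generated monoid is always
equipped with one of these.

A map $f : X \to X$ is a \textit{contraction} if it does not increase distances
and an \textit{isometric embedding} if it preserves them. We call it a
\textit{submetry} if
\[
f(\outball_r(x)) = \outball_r(f(x)) \quad \text{for all } x \text{ and } r.
\]
Submetries are contractions, but need be neither injective nor surjective.

Monoids act on the left, with $1$ acting as the identity map. A
\textit{quasi-action} of $M$ on $X$ is a map $(m,x) \mapsto mx$ for which there
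is a constant $K$ with
\[
d(mx,my) \leq K d(x,y) + K, \qquad \sd(m(nx),(mn)x) \leq K, \qquad \sd(1x,x) \leq K
\]
for all $m,n \in M$ and $x,y \in X$. Every action by contractions is a
quasi-action. Given a quasi-action and a basepoint $x_0$, we write
\[
|u| = d(x_0,ux_0), \qquad S_r = \{ u \in M \mid |u| \leq r \},
\]
and call $m \mapsto mx_0$ the \textit{orbit map}. The quasi-action is
\begin{itemize}
\item \textit{orbit proper} if every $S_r$ is finite;
\item \textit{cobounded} if $X = MB$ for some strong ball $B$ about $x_0$;
\item \textit{idealistic} if $d(mx_0,nx_0) < \infty$ implies $n \in mM$;
\item \textit{uniformly idealistic} if for every $r$ there is an $R$ such that
$d(mx_0,nx_0) \leq r$ implies $n \in mS_R$.
\end{itemize}
For actions by contractions we have $\sd(mx,my) \leq \sd(x,y)$. Hence a
cobounded action has quasi-dense orbit $Mx_0$, and the choice of basepoint
affects neither the four conditions nor whether the orbit map is a
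quasi-isometry.

In \cite{GK_monoids} an action is called \textit{outward proper} if, for every
out-ball $B$, only finitely many $m$ satisfy
$\inf\{d(x,my) \mid x,y \in B\} = 0$. This implies orbit properness, since
$B = \outball_r(x_0)$ meets $mB$ when $m \in S_r$. The definition of
coboundedness there allows $B$ to have any centre; for isometric embeddings
this makes no difference, by the first paragraph of the proof of
\cite[Theorem~4.1]{GK_monoids}.

Finally, an action satisfies \textit{condition (P)} if, whenever $mx = ny$ with
$m,n \in M$ and $x,y \in X$, there are $u,v \in M$ and $z \in X$ such that
\[
x = uz, \qquad y = vz, \qquad mu = nv
\]
(see \cite{KKM}). For a group we may take $z = y$, $u = m^{-1}n$ and $v = 1$.
The action is \textit{free} if $X$ has a subset $Z$ such that each point is
uniquely of the form $mz$ with $z \in Z$. A free action is clearly faithful and
satisfies (P).

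\begin{proposition}\label{prop_embeddings}
Let $M$ act idealistically and coboundedly by isometric embeddings on $X$. Then
the action is by submetries and satisfies (P), and $1$ is the only idempotent
which acts trivially. If the action is orbit proper, then the elements acting
trivially form a finite group $H$, and the sets $mH$ are the classes of a
congruence with left cancellative quotient.
\end{proposition}
\begin{proof}
Let $X = MB$ with $B$ a strong ball about $x_0$. Suppose that
$d(mx,nb) < \infty$, where $x \in X$ and $b \in B$. Then
\[
d(mx_0,nx_0) \leq d(x_0,x) + d(mx,nb) + d(b,x_0) < \infty,
\]
so $n = mu$ for some $u \in M$, and $d(x,ub) = d(mx,nb)$. As every point has
the form $nb$, this shows that $m$ is a submetry. If $mx = ny$, write $y = vb$
with $b \in B$ and apply the same observation to $d(mx,(nv)b) = 0$. We obtain
$nv = mu$ and $x = ub$, which is (P). An idempotent $e$ acting trivially has
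$d(ex_0,x_0) = 0$, so it is right invertible, and therefore equals $1$.

If the action is orbit proper then $H \subseteq S_0$ is a finite monoid with
one idempotent, hence a group. If $m$ and $n$ induce the same map on $X$ then
$n = mu$ for some $u$, and $u \in H$ because $m$ acts injectively. So the sets
$mH$ are the fibres of a homomorphism onto a monoid of injective maps.
\end{proof}

The next result isolates the familiar subdivision argument, which is common to
\cite{delaHarpe00,GK_groups,GK_monoids,MT}. It does not assume properness.

\begin{proposition}\label{prop_chain}
Suppose $M$ has a uniformly idealistic quasi-action on a quasi-geodesic space
$X$, with $Mx_0$ quasi-dense. Then for some $R$ the set $S = S_R$ generates
$M$, and the orbit map $(M,d_S) \to X$ is a quasi-isometry.
\end{proposition}
\begin{proof}
Let $c$ and $K$ be as above, and let $Mx_0$ be $\mu$-quasi-dense. Choose $R$
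such that $d(mx_0,nx_0) \leq c + 2\mu$ implies $n \in mS_R$. Given $m,n$ with
$d(mx_0,nx_0) < \infty$, take a sequence $y_0,\dots,y_k$ from $mx_0$ to $nx_0$
as in the definition of a quasi-geodesic space. Choose $m_i \in M$ with
$\sd(m_ix_0,y_i) \leq \mu$, taking $m_0 = m$ and $m_k = n$. Then
$d(m_ix_0,m_{i+1}x_0) \leq c + 2\mu$, so $m_{i+1} \in m_iS$ and $n \in mS^k$.
This applies to $m = 1$ and every $n$, so $S$ generates $M$, and it gives
\[
d_S(m,n) \leq c\,d(mx_0,nx_0) + c.
\]
On the other hand, for $s \in S$ we have
\[
d(mx_0,(ms)x_0) \leq d(mx_0,m(sx_0)) + K \leq KR + 2K,
\]
whence $d(mx_0,nx_0) \leq (KR+2K)\,d_S(m,n)$ for all $m,n$.
\end{proof}

\section{Directed Graphs and Cayley Graphs}\label{sec_cayley}

We adapt the continuous Cayley graph of \cite{GK_monoids}, allowing some edges
to lead nowhere. A \textit{graph} consists of a vertex set $V$, an edge set
$E$, an initial vertex function $\iota : E \to V$, and a \textit{partial}
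terminal vertex function $\tau$ from $E$ to $V$. An edge with no terminal
vertex is a \textit{dead end}. For each edge $e$ take a copy of $[0,1]$, and
identify $0$ with $\iota(e)$. Identify $1$ with $\tau(e)$, or delete it if $e$
is a dead end. This gives the point set $V \cup (E \times (0,1))$.

A \textit{move} is a motion along one of these intervals, in either direction,
starting from a parameter less than $1$. A \textit{route} is a finite sequence
of consecutive moves, and $d(p,q)$ is the infimum of the lengths of routes from
$p$ to $q$. Any route can be shortened until it is a single move, or consists
of at most one move to a vertex, then a directed path, then at most one further
move. So the infimum is attained when finite, and we obtain a geodesic
semimetric space. The vertex set, with the directed path distance, is
isometrically embedded and $1$-quasi-dense.

A \textit{morphism} of graphs sends vertices to vertices and edges to edges,
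respecting $\iota$, and respecting $\tau$ wherever it is defined. It extends to
the spaces by $f(e,t) = (f(e),t)$.

\begin{proposition}\label{prop_graphs}
Let $\Gamma$ be a graph.
\begin{itemize}
\item[(i)] Every morphism $f : \Gamma \to \Gamma$ is a contraction. It is a
submetry if it sends dead ends to dead ends and, for each vertex $v$, maps the
edges leaving $v$ onto the edges leaving $f(v)$.
\item[(ii)] Suppose that some vertex $v_0$ is a basepoint and every vertex has
finitely many out-neighbours. If $M$ acts by morphisms, with
$\{ m \mid mv = w \}$ finite for all vertices $v,w$, then the action is outward
proper.
\end{itemize}
\end{proposition}
\begin{proof}
A morphism sends routes to routes of the same length. Under the extra
hypotheses in (i), a route starting at $f(p)$ lifts, one move at a time, to a
route starting at $p$.

For (ii), an out-ball $B$ lies in some $\outball_r(v_0)$. Put
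$C = \outball_{r+1}(v_0)$, which contains finitely many vertices. If $B$ is at
distance $0$ from $mB$, then $mp = q$ for some $p,q \in C$. If these points are
not vertices, replace them by the initial vertices of their edges, which also
lie in $C$. There are thus finitely many possibilities for $m$.
\end{proof}

If $S$ is a finite generating set for $M$, the \textit{Cayley graph}
$\Gamma_S(M)$ has vertex set $M$ and edge set $M \times S$, with
$\iota(m,s) = m$ and $\tau(m,s) = ms$. (Our distances differ from those of
\cite{GK_monoids} only between points of a common loop.) The monoid acts by
left multiplication on vertices and on the first coordinate of edges.

\begin{proposition}\label{prop_cayley}
Every finitely generated monoid acts freely, orbit properly and coboundedly by
submetries on its Cayley graph.
\end{proposition}
\begin{proof}
The action is by submetries, by Proposition~\ref{prop_graphs}(i). It is free on
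the set consisting of the basepoint $1$ and the interior points of the edges
$(1,s)$. This set lies in $\mathcal{B}_1(1)$, so the action is cobounded.
Finally, $S_r$ consists of the elements represented by words of length at most
$r$.
\end{proof}

\section{\v{S}varc-Milnor Lemma for Arbitrary Monoids}\label{sec_svarc}

We now prove the main theorem. By Proposition~\ref{prop_embeddings} it contains
\cite[Theorem~4.1]{GK_monoids}. The difficulty is that, without injectivity, a
short path from $mx_0$ to $nx_0$ says nothing obvious about the elements $m$
and $n$ themselves. We overcome this by moving to a carefully chosen basepoint,
at which such paths can be lifted to factorisations in $M$.

\begin{theorem}[\v{S}varc-Milnor Lemma for Arbitrary Monoids]\label{thm_svarc}
Let $M$ be a monoid acting orbit properly and coboundedly by submetries on a
quasi-geodesic semimetric space $X$ with a basepoint. Suppose that the action
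satisfies (P), and that $1$ is the only idempotent which acts trivially. Then
$M$ is finitely generated and the orbit map $M \to X$ is a quasi-isometry.
\end{theorem}
\begin{proof}
Let $B = \mathcal{B}_\rho(x_0)$ satisfy $X = MB$. Every point of $B$ is a
basepoint. If $mb = b'$ with $b,b' \in B$, then
\[
d(x_0,mx_0) \leq d(x_0,b') + d(mb,mx_0) \leq 2\rho,
\]
so $m$ lies in the finite set $S_{2\rho}$. Hence the sets $Mb \cap B$, for
$b \in B$, have at most $|S_{2\rho}|$ elements. Fix $b \in B$ for which
$Mb \cap B$ has the largest cardinality.

\begin{claim}
If $z \in X$ and $b \in Mz$, then $z \in Mb$.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $b' \in B$ with $z \in Mb'$. Then $b \in Mb'$, so
$Mb \cap B \subseteq Mb' \cap B$. By the choice of $b$ these finite sets are
equal. The second contains $b'$, so $b' \in Mb$, and hence $z \in Mb$.
\end{proof}

\begin{claim}
The stabiliser $H = \{ h \in M \mid hb = b \}$ is a group with identity $1$.
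\end{claim}
\begin{proof}[Proof of Claim]
It is a submonoid contained in $S_{2\rho}$, so it is finite, and it suffices to
show that each idempotent $e \in H$ equals $1$. Since $e$ is a submetry,
$e\outball_r(b) = \outball_r(b)$ for every $r$. As $b$ is a basepoint, $e$ acts
surjectively on $X$. A surjective idempotent map is the identity, so $e$ acts
trivially, and $e = 1$.
\end{proof}

\begin{claim}
If $my = nb$, where $m,n \in M$ and $y \in X$, then there is an $s \in M$ with
$n = ms$ and $y = sb$.
\end{claim}
\begin{proof}[Proof of Claim]
Condition (P) gives $u,v \in M$ and $z \in X$ with $y = uz$, $b = vz$ and
$mu = nv$. By the first claim $z = wb$ for some $w \in M$, and then $vw \in H$.
By the second, $vwh = 1$ for some $h \in H$. Put $s = uwh$. Then
$ms = nvwh = n$ and $sb = uwb = uz = y$.
\end{proof}

Now suppose $d(mb,nb) \leq r$. Since $m$ is a submetry, $nb = my$ for some $y$
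with $d(b,y) \leq r$. The last claim gives $n = ms$ with $d(b,sb) \leq r$. Thus
the action is uniformly idealistic at $b$, and hence at $x_0$.
Proposition~\ref{prop_chain} applies, and the generating set $S_R$ which it
provides is finite by orbit properness.
\end{proof}

The first claim is a metric counterpart of the known fact that a finitely
generated act satisfying (P) is a disjoint union of cyclic acts. The hypothesis
on idempotents is necessary: an idempotent $e \neq 1$ acting trivially has
$d_S(e,1) = \infty$, although $ex_0 = x_0$. It is also harmless. The other
hypotheses pass to the monoid of transformations induced by $M$, which acts
faithfully, so without it that monoid is still finitely generated and
quasi-isometric to $X$.

Together with Proposition~\ref{prop_cayley}, the theorem removes the
assumptions of left cancellativity and finite geometric type from the
characterisation in \cite[Corollary~4.2]{GK_monoids}.

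\begin{corollary}
A monoid is finitely generated if and only if it acts freely, orbit properly
and coboundedly by submetries on a geodesic semimetric space with a basepoint.
\end{corollary}

Condition (P) and the submetry property are not preserved by quasi-isometry.
The next theorem gives conditions which are, and which are necessary as well as
sufficient.

\begin{theorem}\label{thm_iff}
Let a monoid $M$ quasi-act on a semimetric space $X$, and let $x_0 \in X$. The
following are equivalent.
\begin{itemize}
\item[(i)] $M$ is finitely generated and $m \mapsto mx_0$ is a quasi-isometry.
\item[(ii)] $X$ is quasi-geodesic, $x_0$ is a basepoint, $Mx_0$ is quasi-dense,
and the quasi-action is orbit proper and uniformly idealistic at $x_0$.
\end{itemize}
If the elements of $M$ act by quasi-isometric embeddings with uniform
constants, then the word ``uniformly'' may be deleted from (ii). Moreover, if
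$M$ is finitely generated, then every semimetric space quasi-isometric to $M$
carries a quasi-action satisfying (i) and (ii).
\end{theorem}
\begin{proof}
That (ii) implies (i) is Proposition~\ref{prop_chain}. Conversely, suppose the
orbit map $\phi : (M,d_S) \to X$ is a $(\lambda,\epsilon,\mu)$-quasi-isometry,
with $S$ finite. Its image is quasi-dense and $\sd(x_0,\phi(1)) \leq K$, so
$x_0$ is a basepoint. Given $x,y$ with $d(x,y) < \infty$, choose $m,n$ with
$\sd(x,\phi(m)) \leq \mu$ and $\sd(y,\phi(n)) \leq \mu$. Then
$d_S(m,n) \leq \lambda(d(x,y) + 2\mu + \epsilon)$. The image of a shortest path
from $m$ to $n$, with $x$ and $y$ added at its ends, has steps of length at
most $\max(\mu,\lambda+\epsilon)$. So $X$ is quasi-geodesic. If $|u| \leq r$
then $d_S(1,u) \leq \lambda(r+K+\epsilon)$, which gives orbit properness. If
$d(\phi(m),\phi(n)) \leq r$ then $n = mu$ for some $u$ in the finite set
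$\{ u \mid d_S(1,u) \leq \lambda(r+\epsilon) \}$, on which $|u|$ is bounded.
This proves (ii).

Next suppose the quasi-action is idealistic and by
$(\lambda,\epsilon)$-quasi-isometric embeddings. If $d(mx_0,nx_0) \leq r$, then
$n = mu$ for some $u$, and $d(mx_0,m(ux_0)) \leq r+K$. Hence
$|u| \leq \lambda(r+K+\epsilon)$, so it is uniformly idealistic.

For the last assertion we use the construction which is standard for groups.
Let $f : M \to X$ be a quasi-isometry, and choose $g : X \to M$ with
$\sd(fg(x),x)$ bounded. Then $g$ is a quasi-isometry and $\sd(gf(a),a)$ is
bounded for $a \in M$. Define $m \cdot x = f(m\,g(x))$. Left multiplication in
$M$ is a contraction, so these maps satisfy the first inequality for a
quasi-action with uniform constants. For the same reason
$m \cdot (n \cdot x) = f(m\,gf(n\,g(x)))$ is at uniformly bounded
$\sd$-distance from $f(mn\,g(x)) = (mn) \cdot x$. Also $1 \cdot x = fg(x)$. So
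we have a quasi-action. Its orbit map at $f(1)$ is at bounded $\sd$-distance
from $f$, and is therefore a quasi-isometry.
\end{proof}

We give three applications. A submonoid $M$ of $N$ is \textit{left unitary} if
$m \in M$ and $mu \in M$ together imply $u \in M$. The following was proved in
\cite[Theorem~4.4]{GK_monoids} for $N$ left cancellative and of finite
geometric type.

\begin{theorem}\label{thm_submonoid}
Let $N$ be any finitely generated monoid and $M$ a left unitary submonoid. If
$N = MP$ for a finite set $P$ of right invertible elements, then $M$ is
finitely generated and the inclusion $M \to N$ is a quasi-isometry.
\end{theorem}
\begin{proof}
Let $T$ be a finite generating set for $N$. Then $M$ acts orbit properly by
contractions on the quasi-geodesic space $(N,d_T)$, with basepoint $1$. For
$m \in M$ and $p \in P$ we have $\sd_T(m,mp) \leq \sd_T(1,p) < \infty$, so $M$
is quasi-dense. If $m,n \in M$ and $d_T(m,n) \leq r$, then $n = mu$ with
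$d_T(1,u) \leq r$, and $u \in M$ as $M$ is left unitary. So the action is
uniformly idealistic, and Theorem~\ref{thm_iff} applies.
\end{proof}

The case of the next result in which $L$ is free is
\cite[Corollary~4.5]{GK_monoids}.

\begin{corollary}
If $L$ is any finitely generated monoid and $G$ is a finite group, then the
free product $L * G$ is quasi-isometric to the free product of $|G|$ copies of
$L$.
\end{corollary}
\begin{proof}
Let $M$ be the free product of copies $L_g = \{ l_g \mid l \in L\}$ of $L$
indexed by $G$, and let $G$ act on $M$ by $h \cdot l_g = l_{hg}$. The
assignments $l \mapsto l_1$ and $l_g \mapsto glg^{-1}$, together with the
identity on $G$, define mutually inverse homomorphisms between $L * G$ and
$M \rtimes G$. In the latter, $M$ is the preimage of $1$ under the projection
to $G$, so it is left unitary. Apply Theorem~\ref{thm_submonoid} with $P = G$.
\end{proof}

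Finally we recover \cite[Theorem~A]{MT}, stated here for left actions. Recall
that the strong components of a monoid under a word semimetric are its
$\mathcal{R}$-classes.

\begin{corollary}[Mangioni and Tesolin]
Let $M$ be an inverse monoid with semilattice of idempotents $E$. Let $X$ be a
disjoint union of geodesic metric spaces $X_e$ $(e \in E)$, at infinite
distance from one another. Suppose $M$ acts on $X$ by contractions, with
$mX_e \subseteq X_{mem^{-1}}$ and with $e$ fixing $X_e$ pointwise. Suppose the
translates of a ball about $x_0 \in X_1$ cover $X$, and that each set
$\{ u \mid d(uu^{-1}x_0,ux_0) \leq r \}$ lies in $EC$ for some finite
$C \subseteq M$. Then $M$ is generated by a set $T = E \cup C$ with $C$ finite,
and the orbit map gives quasi-isometries, with uniform constants, from the
$\mathcal{R}$-classes of $(M,d_T)$ to the spaces $X_e$.
\end{corollary}
\begin{proof}
For $x \in X_e$ and $y \in X_f$, let $d'(x,y)$ be $d(x,y)$ if $f = e$, be
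$1 + d(fx,y)$ if $f < e$, and be $\infty$ otherwise. Since idempotents act by
contractions, $d'$ is a semimetric. It is quasi-geodesic, has basepoint $x_0$,
and has strong components $X_e$. The identity $(mfm^{-1})m = mf$ shows that $M$
acts by $d'$-contractions, and the orbit is quasi-dense. We compute $|u|$ with
$d'$, so that $E \subseteq S_1$.

If $d'(mx_0,nx_0) \leq r$ then $nn^{-1} \leq mm^{-1}$, so $n = mu$ with
$u = m^{-1}n$. Applying $m^{-1}$ gives $d'(m^{-1}mx_0,ux_0) \leq r$, whence
$|u| \leq r+1$. By Proposition~\ref{prop_chain}, some $S = S_R$ generates $M$
and makes the orbit map a quasi-isometry to $(X,d')$. Choose a finite $C$ with
$S \subseteq EC$. Then $T = E \cup C$ generates $M$ and $d_T \leq 2d_S$. As
$|t|$ is bounded on $T$, the orbit map is also Lipschitz for $d_T$, so it is a
quasi-isometry from $(M,d_T)$. Now restrict to strong components.
\end{proof}

\section{Actions by Contractions}\label{sec_contractions}

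Call an action \textit{weakly geometric} if it is idealistic, orbit proper and
cobounded. The most direct generalisation of \cite[Theorem~4.1]{GK_monoids}
would assert that every weakly geometric action by contractions on a geodesic
space gives a quasi-isometry. In this section we find when that is true.

Say that a relation $\Theta \subseteq M \times M$ is \textit{admissible} if
\begin{itemize}
\item $(a,b) \in \Theta$ implies $b \in aM$, and $(ma,mb) \in \Theta$ for all
$m \in M$; and
\item for each $a$ there are only finitely many $b$ with $(a,b) \in \Theta$.
\end{itemize}
Say that it is \textit{bounded} if there is a finite set $U$ with $b \in aU$
for all $(a,b) \in \Theta$.

Suppose $\Theta$ is admissible, and that every pair $(a,au)$ lies in its
reflexive transitive closure. Let $\Gamma_\Theta$ be the graph with vertex set
$M$ and edge set $M \times M$, in which $(a,u)$ starts at $a$, ends at $au$ if
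$(a,au) \in \Theta$, and is a dead end otherwise. Left multiplication, with
$m(a,u) = (ma,u)$, is an action by morphisms and so by contractions. It is free
and cobounded, as in Proposition~\ref{prop_cayley}. It is idealistic since a
vertex $b$ is reachable from $a$ exactly when $b \in aM$. It is orbit proper
since vertices have finitely many out-neighbours. By
Proposition~\ref{prop_graphs}(ii) it is outward proper if every equation
$ma = b$ has only finitely many solutions $m$.

Already this shows that finite generation can fail. Take $M$ to be the
non-negative integers under the operation $\max$, which is not finitely
generated, and $\Theta = \{ (a,b) \mid a \leq b \leq a+1 \}$.

\begin{theorem}\label{thm_range}
For a finitely generated monoid $M$, the following are equivalent.
\begin{itemize}
\item[(i)] For every weakly geometric action of $M$ by contractions on a
geodesic semimetric space, the orbit map is a quasi-isometry.
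\item[(ii)] Every admissible relation on $M$ is bounded.
\end{itemize}
If an arbitrary monoid satisfies (ii) and has an action as in (i), then it is
finitely generated.
\end{theorem}
\begin{proof}
Assume (ii) and take an action as in (i). For each $r$, the relation
$\{ (m,n) \mid d(mx_0,nx_0) \leq r \}$ is admissible. Indeed, the first
condition holds because the action is idealistic and by contractions, and the
second because $|n| \leq |m| + r$ for related pairs. All these relations are
therefore bounded, so the action is uniformly idealistic. By
Theorem~\ref{thm_iff}, $M$ is finitely generated and (i) holds.

Assume (i), and let $\Theta$ be admissible. Let $S$ be a finite generating set,
and enlarge $\Theta$ to include all pairs $(a,as)$ with $s \in S$. Then the
inclusion $M \to \Gamma_\Theta$ is a quasi-isometry. Pairs in $\Theta$ are at
distance at most $1$ in $\Gamma_\Theta$, so $d_S$ is bounded on $\Theta$, and
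$\Theta$ is bounded.
\end{proof}

We have no structural description of all monoids satisfying (ii), but the
following results make it explicit in two natural classes.

\begin{proposition}\label{prop_bounded}
Suppose $M$ has a finite subset $F$ such that, for each $a \in M$, some
$k \in M$ satisfies $ka \in F$ and acts injectively on $aM$ by left
multiplication. Then every admissible relation on $M$ is bounded. This holds in
particular if $M$ has finitely many left ideals.
\end{proposition}
\begin{proof}
Let $\Theta$ be admissible. It contains finitely many pairs $(f,g)$ with
$f \in F$. For each, choose $u$ with $g = fu$, and let $U$ be the set of chosen
elements. Given $(a,b) \in \Theta$, take $k$ as in the statement. Then
$(ka,kb) \in \Theta$, so $kb = kau$ for some $u \in U$. Both $b$ and $au$ lie
in $aM$, so $b = au$.

If $M$ has finitely many left ideals, let $F$ contain one generator of each
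principal left ideal. For each $a$ there are $k,k'$ with $ka \in F$ and
$k'ka = a$, and then $k'k$ fixes $aM$ pointwise.
\end{proof}

So for monoids with finitely many left ideals the theorem of Gray and Kambites
does extend word for word to contractions.

\begin{theorem}\label{thm_leftcanc}
For a finitely generated left cancellative monoid $M$, the following are
equivalent.
\begin{itemize}
\item[(i)] Every geodesic semimetric space with a weakly geometric action of
$M$ by contractions is quasi-isometric to $M$.
\item[(ii)] $M$ has at least one, and only finitely many, minimal left ideals.
\end{itemize}
In particular, a finitely generated cancellative monoid which is not a group
acts freely, idealistically, outward properly and coboundedly by contractions
on a geodesic space which is not quasi-isometric to any finitely generated
monoid.
\end{theorem}
\begin{proof}
We first note that (ii) holds exactly if some finite set $F$ meets every left
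ideal. If $L$ is a minimal left ideal then so is $La \subseteq Ma$, so under
(ii) we may form $F$ by taking one element from each minimal left ideal.
Conversely, given $F$, an inclusion-minimal member of $\{ Mf \mid f \in F \}$
is a minimal left ideal, and distinct minimal left ideals are disjoint and all
meet $F$. Thus (ii) implies (i), by Proposition~\ref{prop_bounded} and
Theorem~\ref{thm_range}.

Suppose (ii) fails. Then $M$ is infinite, say $M = \{a_1,a_2,\dots\}$, and for
each $i$ we may choose $m_i$ with $Mm_i$ disjoint from $\{a_1,\dots,a_i\}$.
Also $M$ is not a group, so some $t \in M$ is not right invertible. Let $S$ be
a finite generating set, and put
\[
\Theta = \{ (a,as) \mid a \in M,\ s \in S \} \ \cup \
\{ (a,at^j) \mid a \in Mm_i,\ 1 \leq j \leq i \}.
\]
Each element lies in $Mm_i$ for only finitely many $i$, so $\Theta$ is
admissible. In $\Gamma_\Theta$ the vertices $m_it,\dots,m_it^i$ lie in
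$\outball_1(m_i)$. They belong to distinct strong components, for if
$m_it^j = m_it^lw$ with $j < l$ then left cancellation gives $1 = t^{l-j}w$. A
$(\lambda,\epsilon)$-quasi-isometric embedding of $\Gamma_\Theta$ in a finitely
generated monoid would send them to $i$ distinct points of an out-ball of
radius $\lambda + \epsilon$. Such out-balls have bounded cardinality and $i$ is
arbitrary, so there is no such embedding. Hence (i) fails.

Finally let $M$ be cancellative, so that the action just constructed is outward
proper. If $a$ lies in a minimal left ideal $L$, then $a = sa^2$ for some $s$,
so $sa = 1$ and $L = M$. Every element is then left invertible, and $M$ is a
group. So (ii) fails unless $M$ is a group.
\end{proof}

Free actions satisfy (P), so submetries cannot be replaced by contractions in
Theorem~\ref{thm_svarc}, even when $M$ is free of rank one. We finish by
showing that (P) cannot be replaced by the hypotheses of \cite{GK_monoids}
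either.

\begin{theorem}\label{thm_abels}
There is a finitely presented cancellative monoid $M$ which acts faithfully,
idealistically, outward properly and coboundedly by submetries on a geodesic
semimetric space not quasi-isometric to $M$.
\end{theorem}
\begin{proof}
Abels \cite{Abels} constructed a finitely presented group with centre
isomorphic to $\mathbb{Z}[1/p]$, for $p$ a prime. Factoring out a central
infinite cyclic subgroup gives a finitely presented group $G$ with an infinite
central subgroup $Z$, which is the union of finite subgroups
$1 = Z_0 < Z_1 < \cdots$. Let $M = G \times \mathbb{N}$, where $\mathbb{N}$ is
the additive monoid of non-negative integers. Let $T$ be a finite symmetric
generating set for $G$, and $S = (T \times \{0\}) \cup \{(1,1)\}$. Since the
$Z_n$ are central and nested, $M$ has a quotient monoid
\[
Q = \{ (gZ_n,n) \mid g \in G,\ n \in \mathbb{N} \}.
\]
Form $X$ from the Cayley graph of $Q$, with edge set $Q \times S$, by attaching
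at each vertex $(gZ_n,n)$ one dead end for each element of the coset $gZ$. Let
$M$ act on the Cayley graph through $Q$, and let $(h,l)$ send the dead end
labelled $x$ at a vertex to the dead end labelled $hx$ at the image vertex.

The element $(h,l)$ maps the edges leaving any vertex bijectively to those
leaving its image. So the action is by submetries, and it is cobounded because
every vertex is in the orbit of the identity. It is faithful, since $(h,l)$ can
be read off from the image of the dead end labelled $1$ at the identity. It is
idealistic, since $(hZ_l,l)$ is reachable from $(gZ_n,n)$ only if $l \geq n$.
It is outward proper by Proposition~\ref{prop_graphs}(ii), since each $Z_n$ is
finite.

Suppose $M$ is quasi-isometric to $X$, and hence to $Q$. The strong components
of $M$ and of $Q$ form chains indexed by $\mathbb{N}$, the $n$th being $G$ and
$G/Z_n$ respectively, with the word metrics given by $T$. So there are
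$(\lambda,\epsilon,\mu)$-quasi-isometries $\phi_n : G \to G/Z_n$ with constants
independent of $n$. After translating, we may assume $\phi_n(1) = 1$.

We pass to a limit in the usual way. Write $\ell$ for word length in $G$, and
choose a representative $\psi_n(g) \in G$ of $\phi_n(g)$ with
$\ell(\psi_n(g)) \leq \lambda \ell(g) + \epsilon$. By a diagonal argument there
is a subsequence along which each $\psi_n(g)$ is eventually constant, equal to
$\psi(g)$ say. For fixed $a,b \in G$, the distance from $aZ_n$ to $bZ_n$ equals
that from $aZ$ to $bZ$ for all large $n$. Hence $g \mapsto \psi(g)Z$ is a
$(\lambda,\epsilon)$-quasi-isometric embedding $G \to G/Z$. Given $a \in G$,
choose $g_n$ with $d(\phi_n(g_n),aZ_n) \leq \mu$. Then
$\ell(g_n) \leq \lambda(\ell(a)+\mu+\epsilon)$, so some $g$ occurs infinitely
often along the subsequence, and $d(\psi(g)Z,aZ) \leq \mu$. Thus $G/Z$ is
quasi-isometric to $G$.

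Finite presentability is a quasi-isometry invariant of finitely generated
groups \cite[Proposition~I.8.24]{Bridson99}. So $G/Z$ is finitely presented,
and $Z$ is the normal closure of a finite set. But that set lies in some finite
central subgroup $Z_n$, while $Z$ is infinite. This is a contradiction.
\end{proof}

\end{document}
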